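\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ds}{\displaystyle}

\begin{document}
\title{\bf\large Strong competition in the Lotka-Volterra patch model:\\ the outcome is NP-hard to decide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a cycle-balanced network, two principal eigenvalues determine the global dynamics of the two-species Lotka-Volterra patch model if the competition rates satisfy $bc\le1$. The strong competition case $bc>1$ has been open. We prove that, unless $\mathrm P=\mathrm{NP}$, it admits no efficiently checkable classification. For all fixed competition and dispersal rates with $bc>1$, it is NP-hard to decide whether the species can coexist stably or almost every solution ends in competitive exclusion. This holds already for identical patches on an unweighted graph. We also show that the coexistence range of a single growth rate can have $2^{n-2}$ components in an $n$-patch model, and that the success of an invasion on a doubly periodic network is undecidable. The proofs combine monotone dynamical systems with a determination of all stable equilibria near two coupled saddle-node bifurcations.
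\end{abstract}

\section{Introduction}

When two species harm each other more than they harm themselves, a well-mixed habitat is usually won by the one that is established first. In a fragmented habitat, different patches may be won by different species, and the resulting mosaic may persist in spite of migration \cite{Levin}. Which landscapes permit such regional coexistence is an old question of spatial ecology.

The standard setting for this question is the $n$-patch model
\begin{equation}\label{main}
\begin{cases}
u_i'=\mu_u\ds\sum_{j=1}^nL_{ij}u_j+u_i(p_i-u_i-cv_i),&i=1,\dots,n,\ t>0,\\
v_i'=\mu_v\ds\sum_{j=1}^nL_{ij}v_j+v_i(q_i-bu_i-v_i),&i=1,\dots,n,\ t>0.
\end{cases}
\end{equation}
The densities of the species in patch $i$ are $u_i,v_i\ge0$, and their growth rates there are $p_i,q_i$. The positive constants $b,c$ and $\mu_u,\mu_v$ are the competition and dispersal rates. For $i\ne j$, $L_{ij}=a_{ij}\ge0$ measures movement from $j$ to $i$, and $L_{ii}=-\sum_{j\ne i}a_{ji}$. We work under the following assumptions.
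\begin{enumerate}
\item[(A1)] $bc>1$, and $p_i,q_i>0$ for all $i$.
\item[(A2)] $L$ is irreducible.
\item[(A3)] $L$ is cycle-balanced: the product of the $a_{ij}$ around any cycle equals the product around the reversed cycle.
\end{enumerate}
The simplest case, studied by Slav\'ik \cite{Slavik}, is that of identical patches:
\begin{enumerate}
\item[(H)] $(a_{ij})$ is the adjacency matrix of a connected simple graph $G$, and $p_i=p$, $q_i=q$ for all $i$.
\end{enumerate}
We write $E_1$ and $E_2$ for the equilibria at which only $u$, respectively only $v$, is present.

For weak competition, $bc\le1$, Chen, Shi, Shuai and Wu \cite{CSSW} proved under (A2)--(A3) that the linear stability of $E_1$ and $E_2$ determines the global dynamics. They left the strong competition case as an open problem. Our answer is negative: the possibility of such a classification ends exactly at $bc=1$.

More precisely, fix any rational $b,c,\mu_u,\mu_v$ with $bc>1$. We show that it is NP-hard to decide whether \eqref{main} has a stable coexistence equilibrium, even under (H) (see Theorem \ref{thm-hard}). In the networks that we construct, $E_1$ and $E_2$ are linearly stable, and the remaining stable equilibria correspond to the independent sets of a given size in an arbitrary cubic graph. If there is no such set, almost every solution converges to $E_1$ or $E_2$. Hence, unless $\mathrm P=\mathrm{NP}$, no criterion that can be evaluated in polynomial time separates coexistence from exclusion.

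Two further results do not depend on any conjecture of complexity theory. As one growth rate increases, stable coexistence can appear in $2^{n-2}$ separate ranges, whereas weak competition allows at most one (see Proposition \ref{prop-switch}). On doubly periodic networks of identical patches, no algorithm decides whether a species introduced in one patch eliminates the resident (see Theorem \ref{thm-halt}).

The same division of cases occurs for the reaction-diffusion counterpart of \eqref{main}. Weak competition was classified by He and Ni \cite{HeNi}, and by Zhou and Xiao \cite{ZhouXiao} for a class of advection terms. For strong competition with constant coefficients and no-flux boundary conditions, stable coexistence is impossible on convex domains \cite{KW} and possible on dumbbell-shaped ones \cite{MM}. On a graph with bistable patches, every assignment of patches to species is stable if dispersal is slow, and only the constant states are stable if it is fast; see \cite{Levin,Slavik}, and \cite{Keener,MS} for general bistable units. Our theorem concerns the range between these two limits.

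Hardness results are known for related discrete models, such as Hopfield networks \cite{FO}, satisfactory partitions of graphs \cite{BTV} and stochastic invasion processes \cite{ICN}. The simulation of a Turing machine by sites that change state only once, used in Section 4, is also a known idea \cite{OT}. In those settings the local rule is a logical operation from the outset. In \eqref{main} it is a fixed quadratic map, possibly with $bc$ very close to $1$. Moreover, to prove exclusion we must rule out all stable equilibria, including those that resemble no assignment of patches to species. Theorem \ref{thm-window} does this, with estimates independent of the size of the network.

Section 2 collects the preliminaries. Section 3 contains the construction and the main theorem. Section 4 treats the two further results, and Section 5 concludes.

\section{Preliminaries}

We first pass from \eqref{main} to an equivalent system for patches of different sizes. We then study one patch that exchanges individuals with a reservoir.

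\subsection{Matrices and graphs}

Let $s(J)$ be the largest real part of an eigenvalue of $J$. We call $J$ \emph{stable} if $s(J)<0$, \emph{weakly stable} if $s(J)\le0$, and \emph{unstable} if $s(J)>0$. These words are applied to an equilibrium through its Jacobian matrix, so stability always means linear stability. Norms of vectors are maximum norms, and $\phi\gg0$ means that all entries of $\phi$ are positive.

The Jacobian matrices below become quasi-positive (nonnegative off the diagonal) when the sign of the second species is reversed. We use three standard facts about a quasi-positive matrix $J$ \cite{BP}.
\begin{enumerate}
\item[(M1)] $J$ is stable if and only if $J\phi\ll0$ for some $\phi\gg0$. Multiplying $J$ on the left by a positive diagonal matrix preserves the sign of $s(J)$.
\item[(M2)] If $J$ is weakly stable, then so is each principal submatrix.
\item[(M3)] If a principal submatrix is stable, then its Schur complement is quasi-positive, and $J$ is stable if and only if this complement is stable.
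\end{enumerate}

Put $\tilde b=b\mu_u/\mu_v$ and $\tilde c=c\mu_v/\mu_u$, so that $\tilde b\tilde c=bc$. For $0\le\xi<\tilde c$ define
$$F_\xi(U,V)=\big(U(\tilde c-\xi-U-\tilde cV),\ V(1-\tilde bU-V)\big),\qquad F=F_0.$$
We consider, for $X_i=(U_i,V_i)\in\R_+^2$ and a finite set $\mathcal I$ of nodes, the system
\begin{equation}\label{weighted}
F_\xi(X_i)+(0,r_iV_i)+\sum_{j\ne i}m_{ij}(X_j-X_i)=0,\qquad i\in\mathcal I.
\end{equation}
Here $|r_i|\le1$, the rates $m_{ij}\ge0$ form an irreducible matrix, and $\kappa_im_{ij}=\kappa_jm_{ji}$ for some \emph{volumes} $\kappa_i>0$. We say that \eqref{main} \emph{realizes} \eqref{weighted} if its equilibria correspond bijectively to the solutions of \eqref{weighted}, and the correspondence preserves the species present and the sign of the spectral bound.

\begin{lemma}\label{lem-real}
\begin{enumerate}
\item[\rm(i)] Suppose that all $r_i=0$, and that $R$ is a positive integer with all $Rm_{ij}$ integers. Let $C_F$ be a Lipschitz constant of $F_\xi$ on $[0,\tilde c]\times[0,1]$. Let $n_i$ be integers proportional to $\kappa_i$, with
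$$n_i>R\Big(C_F+2\max_k\sum_jm_{kj}\Big).$$
Then \eqref{weighted} is realized under {\rm(H)} by an explicit graph with $\sum_in_i$ vertices and by $p=\mu_uR(\tilde c-\xi)$, $q=\mu_vR$.
\item[\rm(ii)] Suppose that a node $g$ satisfies $r_g=0$, $m_{gj}>0$ for all $j\ne g$, and $\sum_jm_{gj}<\min\{\tilde c-\xi,1\}$. Then \eqref{weighted} is realized with $n=|\mathcal I|$ patches, positive growth rates and a matrix satisfying {\rm(A2)--(A3)}. The number $r_i$ enters only through $q_i$, which is an increasing affine function of it.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replace node $i$ by a complete graph $C_i$ on the vertices $0,\dots,n_i-1$. The integers $d_{ij}=Rm_{ij}$ satisfy $n_id_{ij}=n_jd_{ji}$ and $d_{ij}\le n_j$. For $i<j$, join vertex $x$ of $C_i$ to the vertices $xd_{ij},\dots,(x+1)d_{ij}-1\pmod{n_j}$ of $C_j$. Every vertex of $C_i$ then has $d_{ij}$ neighbors in $C_j$, for all $i\ne j$.

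After the substitution $u=\mu_uRU$, $v=\mu_vRV$, the right sides of \eqref{main} are positive multiples of the components of
$$F_\xi(X_x)+R^{-1}\sum_{y\sim x}(X_y-X_x).$$
By the maximum principle, an equilibrium takes values in $[0,\tilde c]\times[0,1]$. Let $\Omega$ be the largest value of $|X_x-X_{x'}|$ with $x,x'$ in the same clique, attained in $C_i$. Subtracting the equations at $x$ and $x'$ gives
$$\frac{n_i}R\,\Omega\le\Big(C_F+2\sum_jm_{ij}\Big)\Omega,$$
so $\Omega=0$. Thus the equilibria are exactly the solutions of \eqref{weighted}, extended as constants on the cliques.

For a quasi-positive $J$ we have $s(J)=\lim_{t\to\infty}t^{-1}\log|e^{tJ}\mathbf 1|$. On vectors that are constant on the cliques, the Jacobian matrix acts as that of \eqref{weighted}. Together with (M1), this shows that the sign of the spectral bound is preserved.

(ii) Let $\lambda_g=\lambda$ and $\lambda_i=1$ for $i\ne g$. Put $a_{ij}=\lambda_i^2m_{ij}/\lambda_j$ and
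\begin{align*}
p_i&=\mu_u\Big[\lambda_i\Big(\tilde c-\xi-\sum_jm_{ij}\Big)+\sum_ja_{ji}\Big],\\
q_i&=\mu_v\Big[\lambda_i\Big(1+r_i-\sum_jm_{ij}\Big)+\sum_ja_{ji}\Big].
\end{align*}
With $u_i=\mu_u\lambda_iU_i$ and $v_i=\mu_v\lambda_iV_i$, the right sides of \eqref{main} are positive multiples of the left sides of \eqref{weighted}. The relation $\kappa_im_{ij}=\kappa_jm_{ji}$ gives (A3). Finally $p_g,q_g>0$ by assumption, and the other growth rates are positive for large $\lambda$ because $a_{gi}=\lambda^2m_{gi}$.
\end{proof}

\subsection{Dynamical systems}

The result on weak competition that we use for comparison is the following.

\begin{lemma}[{\cite[Theorems 3.1 and 3.2]{CSSW}}]\label{lem-weak}
Suppose that $bc\le1$, all $p_i,q_i$ are positive, and {\rm(A2)--(A3)} hold. Then \eqref{main} has a stable positive equilibrium if and only if both $E_1$ and $E_2$ are unstable.
\end{lemma}

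System \eqref{main} preserves the order $\le_K$ defined by the cone $K=\R_+^n\times(-\R_+^n)$. The next lemma is a form of Hirsch's generic convergence theorem \cite{Hirsch}. A proof covering the boundary of the orthant is given in the Appendix.

\begin{lemma}\label{lem-ae}
Suppose that {\rm(A1)--(A2)} hold, $E_1$ and $E_2$ are stable, and every weakly stable equilibrium is stable. Then, for Lebesgue almost all initial data, the solution of \eqref{main} converges to a stable equilibrium.
\end{lemma}

\emph{From here to the end of the proof of Theorem \ref{thm-window} we write $b,c$ for $\tilde b,\tilde c$.} Set
$$D=bc-1>0,\qquad e_+=(c,0),\qquad e_-=(0,1).$$
The zeros of $F$ in $\R_+^2$ are $0$, $e_+$ and $e_-$.

If the neighbors of a node are frozen, its equation takes the form
\begin{equation}\label{one}
U(P-U-cV)+I_u=0,\qquad V(Q-bU-V)+I_v=0,
\end{equation}
with $P,Q\in\R$ and $I_u,I_v\ge0$. At a positive solution the Jacobian matrix has negative trace and real eigenvalues, and its determinant is
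\begin{equation}\label{det}
\Delta=\Big(U+\frac{I_u}U\Big)\Big(V+\frac{I_v}V\Big)-bcUV.
\end{equation}
The solution is therefore stable if $\Delta>0$ and unstable if $\Delta<0$.

\begin{lemma}\label{lem-two}
If $I_u,I_v>0$ and \eqref{one} has two stable solutions in $\R_+^2$, then it has no other weakly stable solution there.
\end{lemma}

\begin{proof}
All solutions in $\R_+^2$ are positive. The first equation gives $V=(P-U+I_u/U)/c$, which is positive on an interval of values of $U$. Substituting this in the second gives an equation $h(U)=0$, with $h'=\Delta/(cU)$ at each zero. The function $c^2U^2h(U)$ is a quartic with leading coefficient $D$ and constant term $-I_u^2$. It has a negative root, and hence at most three positive roots counted with multiplicity. Between two zeros with $h'>0$ lies a third. This zero must be simple, so it has $\Delta<0$.
\end{proof}

Define
\begin{gather*}
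z_*=\frac1{1+\sqrt b},\qquad m_*=Dz_*^2,\qquad y_*=c-m_*-cz_*,\\
Y^*=(y_*,z_*),\qquad \ell=\Big(\frac{bz_*}{y_*},-1\Big).
\end{gather*}
Since $bz_*^2=(1-z_*)^2$, we have $y_*=cz_*(1-z_*)+z_*^2>0$ and $\ell\cdot(Y^*-e_-)=\sqrt b$.

\begin{lemma}\label{lem-forced}
The following statements hold for solutions in $\R_+^2$.
\begin{enumerate}
\item[\rm(i)] For $m>0$, the only solution of $F(X)+m(e_+-X)=0$ is $e_+$.
\item[\rm(ii)] The only solution of $F(X)+m(e_--X)=0$ is $e_-$ if $m>m_*$. The solutions are $e_-$ and $Y^*$ if $m=m_*$.
\item[\rm(iii)] There are rational numbers $m_1,m_2>0$ with $m_1+m_2>m_*$ such that
$$F(X)+m_1(e_--X)+m_2(Y^*-X)=0$$
has exactly two weakly stable solutions $X^\pm$. They are positive and stable. If $J^\pm$ are their Jacobian matrices, then
\begin{align*}
\Lambda&:=\ell\cdot(X^+-X^-)>0,\\
\gamma&:=\ell\cdot\big[(J^-)^{-1}-(J^+)^{-1}\big](X^+-X^-)>0.
\end{align*}
\end{enumerate}
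\end{lemma}

\begin{proof}
(i) If $V>0$, then $V=1-m-bU$, so $U<1/b<c$. The first equation becomes $DU^2+mcU+m(c-U)=0$, which is impossible. Hence $V=0$ and $U=c$.

(ii) If $U=0$, then $V=1$. If $U>0$, then $U=c-m-cV$, so $V<1$. The second equation becomes
\begin{equation}\label{fold}
DV^2-DV+m(1-V+bV)=D(V-z_*)^2+(m-m_*)(1-V+bV)=0,
\end{equation}
and the assertion follows.

(iii) The matrix
$$J_*=F'(Y^*)-m_*\mathrm{Id}=-\begin{pmatrix}y_*&cy_*\\ bz_*&bcz_*\end{pmatrix}$$
satisfies $s(J_*)=0$ and $\ell J_*=0$. First take $m_1=m_*$ and $m_2=\varepsilon$. Then $X^+=Y^*$ is a solution, and $J^+=J_*-\varepsilon\,\mathrm{Id}$ is stable. For $\varepsilon=0$ the solution $e_-$ is stable. It therefore continues to a stable solution $X^-$ for small $\varepsilon>0$, which is positive by the first equation.

As $\varepsilon\to0$ we have $\Lambda\to\sqrt b$ and $\gamma=\Lambda/\varepsilon+O(1)$. Fix $\varepsilon$ so small that both are positive. These properties persist for nearby rational $m_1,m_2$, and Lemma \ref{lem-two} excludes further weakly stable solutions.
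\end{proof}

\section{Stable coexistence equilibria}

We fix $m_1,m_2$ as in Lemma \ref{lem-forced} and build a network with three kinds of nodes. There is a very large \emph{gate} with state $Z$, a \emph{hub} with state $Y=(y,z)$, and $N$ small \emph{leaves} with states $X_1,\dots,X_N$.

At a stable coexistence equilibrium, the gate is held by the second species, but only just. The hub is close to the saddle-node $Y^*$, and each leaf is close to $X^+$ or $X^-$. If the leaves send the hub too little support for the first species, the hub falls to $e_-$ and takes the leaves with it. If they send too much, the hub tips the gate to $e_+$, and the gate takes everything with it. Thus coexistence requires the total support to lie in a narrow window.

The data of the network are the following:
\begin{itemize}
\item weights $w_i>0$ with $\sum_iw_i=1$;
\item rates $\eta_{ij}\ge0$ with $w_i\eta_{ij}=w_j\eta_{ji}$ and $\sum_j\eta_{ij}\le\eta$;
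\item numbers $\delta>0$ and $\tau_1,\tau_2\in\R$.
\end{itemize}
Put
\begin{equation}\label{scales}
\sigma=\delta^4,\quad \xi=\sigma^2,\quad m_0=m_*+\sigma\tau_1,\quad \theta=\frac{\xi^2}{4D(y_*+c\rho)},
\end{equation}
where $\rho>0$ is any number with $\sigma\delta\le D\rho^2\le2\sigma\delta$. Thus $\rho$ has order $\delta^{5/2}$, and $\sigma=o(\rho)$. The equations are
\begin{align}
&F_\xi(Z)+\theta(Y-Z)+\frac{\sigma\theta m_1}{m_0}\sum_iw_i(X_i-Z)=0,\label{gate}\\
&F_\xi(Y)+(0,\sigma\tau_2z)+m_0(Z-Y)+\sigma m_2\sum_iw_i(X_i-Y)=0,\label{hub}\\
&F_\xi(X_i)+m_1(Z-X_i)+m_2(Y-X_i)+\sum_j\eta_{ij}(X_j-X_i)=0.\label{leaf}
\end{align}
This is a system \eqref{weighted} with volumes $m_0/\theta$, $1$ and $\sigma w_i$.

For $S\subset\{1,\dots,N\}$, let $s_i=+$ if $i\in S$ and $s_i=-$ otherwise. A positive solution has \emph{type $S$} if $Z,Y,X_i$ are within $\varepsilon_0$ of $e_-,Y^*,X^{s_i}$, respectively. Here $\varepsilon_0>0$ is a small constant depending only on $b,c$. Finally, put $\tau=\sqrt b\,\tau_1+z_*\tau_2$, $\Phi_0=m_2\ell\cdot(X^--Y^*)$ and
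\begin{equation}\label{Phi}
\Phi(S)=\Phi_0+m_2\Lambda\sum_{i\in S}w_i-m_2\gamma\sum_{i\in S,\,j\notin S}w_i\eta_{ij}.
\end{equation}

\begin{theorem}\label{thm-window}
For each $T>0$ there is $\delta_0>0$, depending only on $b,c,T$, with the following property. Suppose that $\delta\le\delta_0$, $\eta^2\le\delta_0\delta$ and $|\tau_1|,|\tau_2|\le T$. Then the two one-species solutions of \eqref{gate}--\eqref{leaf} are stable, and every weakly stable positive solution has a type $S$. Moreover:
\begin{enumerate}
\item[\rm(i)] If $\Phi(S)-\tau\notin(-\delta,3\delta)$, there is no weakly stable solution of type $S$.
\item[\rm(ii)] If $\Phi(S)-\tau\in[\delta/4,3\delta/4]$, there is exactly one weakly stable solution of type $S$, and it is stable.
\end{enumerate}
\end{theorem}

\begin{proof}
The constants in $O(\cdot)$ and the constants $C$ depend only on $b,c,T$, and $o(1)$ refers to $\delta_0\to0$. In particular, nothing depends on $N$. By the maximum principle all solutions take values in $[0,c]\times[0,1+\sigma T]$. By (M2), at a weakly stable solution each node is a weakly stable solution of its own equation \eqref{one}.

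\medskip
\noindent\underline{\emph{Step 1}} We examine the gate equation when $Z=(\alpha,\beta)$ is positive and close to $e_-$. It has the form \eqref{one} with
$$P=c-\xi-\theta_1,\quad Q=1-\theta_1,\quad I_u=\theta\,(y+O(\sigma)),\quad I_v=O(\theta),$$
where $\theta_1=\theta(1+\sigma m_1/m_0)=O(\xi^2)$. The second equation gives $\beta=1-\theta_1-b\alpha+I_v/\beta$. The first then becomes
\begin{equation}\label{g1}
\frac{I_u}\alpha=\xi'-D\alpha,\qquad \xi'=\xi+(1-c)\theta_1+\frac{cI_v}\beta=\xi+O(\xi^2).
\end{equation}
Hence $\alpha\le\xi'/D$ and $Z=e_-+O(\xi)$. Write $\alpha=\xi A/(2D)$. By the choice of $\theta$, \eqref{g1} is equivalent to
\begin{equation}\label{g2}
(1-A)^2=1-\frac{4DI_u}{\xi^2}+2A\Big(\frac{\xi'}\xi-1\Big)=1-\frac y{y_*+c\rho}+O(\sigma).
\end{equation}
The determinant \eqref{det} of the gate is
\begin{equation}\label{g3}
\Delta_g=\beta(\xi'-2D\alpha)+O(\xi^3)=\xi\,\big(1-A+O(\xi)\big).
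\end{equation}
Weak stability therefore implies $A\le1+O(\xi)$, and then
\begin{equation}\label{g4}
c-\xi-\alpha-c\beta=\theta_1-\xi'+D\alpha\le-\xi/4.
\end{equation}

\medskip
\noindent\underline{\emph{Step 2}} We locate the weakly stable positive solutions. As $\delta_0\to0$, equations \eqref{gate}--\eqref{leaf} converge uniformly to
\begin{gather*}
F(Z)=0,\qquad F(Y)+m_*(Z-Y)=0,\\
F(X_i)+m_1(Z-X_i)+m_2(Y-X_i)=0.
\end{gather*}
Weak stability of a node is preserved in the limit, and $Z=0$ is unstable. By compactness, applied to one leaf at a time, and Lemma \ref{lem-forced}, there are three cases:
\begin{enumerate}
\item[(a)] all nodes are $o(1)$-close to $e_+$;
\item[(b)] all nodes are $o(1)$-close to $e_-$;
\item[(c)] $Z$, $Y$ and $X_i$ are $o(1)$-close to $e_-$, $Y^*$ and $X^{s_i}$ for some $S$.
\end{enumerate}
Let $\mathcal M$ be the exchange matrix, $(\mathcal M\phi)_i=\sum_jm_{ij}(\phi_j-\phi_i)$, where the indices now run over all nodes.

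In case (a), the vector $V$ is in the kernel of $\mathcal M+\operatorname{diag}(1+r_i-bU_i-V_i)$. The added diagonal entries are $-D+o(1)$, so this matrix is stable. Hence $V=0$, a contradiction.

In case (b), the vector $U$ is in the kernel of $\mathcal M+\operatorname{diag}(c-\xi-U_i-cV_i)$. Apply this matrix to the vector equal to $1/2$ at the gate and to $1$ elsewhere. By \eqref{g4}, the result is at most $(\theta_1-\xi/4)/2$ at the gate. It is $-m_0/2+o(1)$ at the hub and $-m_1/2+o(1)$ at each leaf. By (M1) the matrix is stable. Hence $U=0$, again a contradiction. Only (c) remains.

The same two matrices govern invasion of the one-species solutions. The first solution is $U_i\equiv c-\xi$. The second has $V_i=1+O(\sigma)$ at all nodes and $V_i=1+O(\theta)$ at the gate, so the bound $-\xi/4$ in \eqref{g4} holds for it too. The resident block of the Jacobian matrix is stable by (M1), with the resident density as test vector. Both solutions are therefore stable.

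\medskip
\noindent\underline{\emph{Step 3}} We fix $S$ and eliminate the leaves. For $(Y,Z)$ near $(Y^*,e_-)$, equations \eqref{leaf} have a unique solution $X^S(Y,Z)$ with $|X_i-X^{s_i}|\le\varepsilon_0$ for all $i$. This follows from the contraction principle in the maximum norm, since $J^\pm$ are invertible and $\sum_j\eta_{ij}\le\eta$. The map $X^S$ is smooth, with first derivatives $O(1)$. The leaf block of the Jacobian matrix is stable, because test vectors in (M1) for $J^\pm$ remain valid under a small perturbation.

Taylor expansion gives
$$X_i=X^{s_i}-(J^{s_i})^{-1}\sum_j\eta_{ij}(X^{s_j}-X^{s_i})+O(\mathcal E),$$
where $\mathcal E=\eta^2+\xi+|Y-Y^*|+|Z-e_-|$. Using $w_i\eta_{ij}=w_j\eta_{ji}$, we obtain
\begin{equation}\label{signal}
m_2\sum_iw_i\,\ell\cdot(X_i-Y^*)=\Phi(S)+O(\mathcal E).
\end{equation}

Write the hub equation as $F(Y)+m_*(e_--Y)+\mathcal G=0$, with
$$\mathcal G=(-\xi y,\sigma\tau_2z)+\sigma\tau_1(e_--Y)+m_0(Z-e_-)+\sigma m_2\sum_iw_i(X_i-Y).$$
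By Step 1, $\mathcal G=(\mathcal G_1,\mathcal G_2)=O(\sigma)$. Put $\zeta=z_*-z$. The elimination that gave \eqref{fold} shows that, near $Y^*$, the hub equation is equivalent to
\begin{equation}\label{h1}
y=y_*+c\zeta+\frac{\mathcal G_1}y,\qquad D\zeta^2=\frac{bz}y\,\mathcal G_1-\mathcal G_2.
\end{equation}
In particular $|Y-Y^*|=O(\sqrt\sigma)=O(\delta^2)$. Whenever this bound holds, \eqref{signal} and $\ell\cdot(Y^*-e_-)=\sqrt b$ give
\begin{equation}\label{h2}
\frac{bz}y\,\mathcal G_1-\mathcal G_2=\ell\cdot\mathcal G+O(\sigma\delta^2)=\sigma\big(\Phi(S)-\tau+o(\delta)\big).
\end{equation}
In the form \eqref{one} the hub has $I_u=O(\sigma)$ and $I_v=m_*+O(\sigma)$. Its determinant is therefore
\begin{equation}\label{h3}
\Delta_h=y\Big(\frac{m_*}z-Dz\Big)+O(\sigma)=\frac{Dy(z_*+z)}z\,\zeta+O(\sigma).
\end{equation}

\medskip
\noindent\underline{\emph{Step 4}} We prove (i). At a weakly stable solution of type $S$, \eqref{h3} gives $\zeta\ge-C\sigma$. Since the left side of \eqref{g2} is nonnegative, $y\le y_*+c\rho+C\sigma$. By \eqref{h1} this means $\zeta\le\rho+C\sigma$. Consequently
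$$0\le D\zeta^2\le2\sigma\delta\,(1+o(1)),$$
and \eqref{h1}--\eqref{h2} show that $-\delta<\Phi(S)-\tau<3\delta$.

\medskip
\noindent\underline{\emph{Step 5}} We prove (ii). Define $\zeta_1,\zeta_2>0$ by $D\zeta_1^2=\sigma\delta/8$ and $D\zeta_2^2=7\sigma\delta/8$. Let
$$\mathcal B=\{Y:\ \zeta_1\le\zeta\le\zeta_2,\ |y-y_*-c\zeta|\le c\rho/100\}.$$
By \eqref{h1}--\eqref{h3}, every weakly stable solution of type $S$ has $Y\in\mathcal B$. Since $\zeta_2\le\sqrt{7/8}\,\rho$, there is a constant $\nu_0>0$ such that
$$1-\frac y{y_*+c\rho}\ge2\nu_0\rho\qquad\text{on }\mathcal B.$$

Fix $Y\in\mathcal B$ and substitute $X^S(Y,Z)$ in \eqref{gate}. The second component determines $\beta$ near $1$ as a smooth function of $\alpha$, and what remains is \eqref{g2}. The derivative of the right side of \eqref{g2} with respect to $A$ is $O(\xi)$. Hence, on $[0,1-\sqrt{\nu_0\rho}\,]$, the left side minus the right side decreases strictly from a positive to a negative value. There is exactly one root in this interval. By \eqref{g2}--\eqref{g3}, no root outside it is weakly stable.

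Denote the corresponding state of the gate by $Z(Y)$. After elimination of the leaves, the Jacobian matrix of \eqref{gate} in $Z$ differs from the gate block by $O(\sigma\theta)$. By \eqref{g3} its determinant is at least $\xi\sqrt\rho/C$, and its trace is negative. It is therefore stable, and
$$Z'(Y)=O\Big(\frac\theta{\xi\sqrt\rho}\Big)=O(\sigma).$$

Now $\mathcal G$ is a function of $Y\in\mathcal B$ alone, and $|\mathcal G|+|\mathcal G'|=O(\sigma)$. The first equation of \eqref{h1} determines $y=y(\zeta)$ in $\mathcal B$, with $y'=c+O(\sigma)$. Along this curve, the function
$$D\zeta^2-\frac{bz}y\,\mathcal G_1+\mathcal G_2$$
has derivative $2D\zeta+O(\sigma)>0$. By \eqref{h2} it is negative at $\zeta_1$ and positive at $\zeta_2$. Thus it has exactly one zero. This gives a positive solution of type $S$, and no other solution of type $S$ can be weakly stable.

After elimination of the leaves and the gate, the Jacobian matrix of \eqref{hub} differs from the hub block by $O(\sigma)$. It is stable by \eqref{h3}, because $\zeta\ge\zeta_1$ and $\sigma=o(\zeta_1)$. Two applications of (M3) show that the full Jacobian matrix is stable.
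\end{proof}

We return to the original meaning of $b,c$ and state the main result. Recall that it is NP-complete to decide whether a cubic graph has an independent set of a given size \cite{GJ}.

\begin{theorem}\label{thm-hard}
Fix positive rational numbers $b,c,\mu_u,\mu_v$. Consider the following problem: given a connected simple graph $G$ and positive rational numbers $p,q$, decide whether \eqref{main} under {\rm(H)} has a stable positive equilibrium.
\begin{enumerate}
\item[\rm(i)] If $bc\le1$, the answer is yes exactly when $cq<p$ and $bp<q$, for every $G$.
\item[\rm(ii)] If $bc>1$, the problem is NP-hard. More precisely, from a cubic graph $H$ with $N\ge N_0(b,c,\mu_u,\mu_v)$ vertices and an integer $1\le k\le N$, one can construct $(G,p,q)$ in polynomial time such that:
\begin{enumerate}
\item[\rm(ii$_1$)] $E_1$ and $E_2$ are stable;
\item[\rm(ii$_2$)] the stable positive equilibria are in bijection with the independent sets of size $k$ in $H$, and all other positive equilibria are unstable;
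\item[\rm(ii$_3$)] almost every solution converges to a stable equilibrium.
\end{enumerate}
In particular, if $H$ has no such set, almost every solution converges to $E_1$ or $E_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma \ref{lem-weak}, since under (H) the equilibria $E_1,E_2$ are constant.

For (ii), take one leaf for each vertex of $H$, and set
$$w_i=N^{-1},\qquad\eta=N^{-3},\qquad\delta=N^{-5},\qquad\tau_2=0.$$
Let $\eta_{ij}=\eta/3$ if $ij$ is an edge of $H$, and $\eta_{ij}=0$ otherwise. If $S$ contains $e(S)$ edges, then $3|S|-2e(S)$ edges leave it. By \eqref{Phi},
$$\Phi(S)=\Phi_0+\frac{m_2}N\Big((\Lambda-\gamma\eta)|S|+\frac23\gamma\eta\,e(S)\Big).$$
Let $\Phi^\dagger$ be the value of this expression for $|S|=k$ and $e(S)=0$. For large $N$, any $S$ that is not an independent set of size $k$ satisfies
$$|\Phi(S)-\Phi^\dagger|\ge\tfrac23m_2\gamma N^{-4}\ge4\delta.$$
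Indeed, this is immediate if $|S|=k$, and the difference is at least $m_2\Lambda/N-O(N^{-3})$ if $|S|\ne k$.

Choose a rational $m_0$ for which the resulting $\tau$ is within $\delta/8$ of $\Phi^\dagger-\delta/2$. Its denominator can be taken to be $O(1/(\sigma\delta))$. As $\Phi^\dagger$ is bounded, $|\tau_1|\le T$ for a fixed $T$. The values of $1/\theta$ allowed by \eqref{scales} fill an interval whose length has order $\rho/\xi^2$, so we may take $1/\theta$ to be an integer.

For large $N$, Theorem \ref{thm-window} applies. Each independent set of size $k$ falls under its part (ii), and every other set under its part (i).

The rates and the volumes of the network take a bounded number of distinct values. All are rational, with numerators and denominators bounded by a fixed power of $N$. The integers $R$ and $n_i$ of Lemma \ref{lem-real}(i) can therefore be chosen polynomially bounded, and that lemma produces $(G,p,q)$. The only irrational numbers involved are fixed algebraic constants, which are needed to $O(\log N)$ digits. Hence the construction takes polynomial time. Statements (ii$_1$) and (ii$_2$) follow from Theorem \ref{thm-window}, and (ii$_3$) from Lemma \ref{lem-ae}.
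\end{proof}

\begin{remark}
The numbers $p,q$ in this reduction have $O(\log N)$ digits, so the hardness is not caused by exponentially precise data. The theorem also limits methods that are not algorithms. Suppose that exclusion for almost all initial data could always be established by a certificate, such as a Lyapunov function or a list of inequalities, of polynomial length and checkable in polynomial time. Then $\mathrm{NP}=\mathrm{coNP}$.
\end{remark}

\section{Examples}

This section gives two consequences of strong competition that are unconditional. The first concerns the dependence on one parameter, and the second concerns invasions of infinite networks.

\subsection{Example (A)}

Let one growth rate $q_h$ vary, with all other data fixed. The invasion eigenvalue of $v$ at $E_1$ increases with $q_h$, and that of $u$ at $E_2$ decreases. By Lemma \ref{lem-weak}, under weak competition the values of $q_h$ that permit stable coexistence form an interval.

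\begin{proposition}\label{prop-switch}
Let $b,c,\mu_u,\mu_v>0$ with $bc>1$, and let $n\ge3$. There are an $n$-patch model satisfying {\rm(A1)--(A3)}, a patch $h$, and positive numbers $q^{1}<q^{2}<\dots<q^{2^{n-1}-1}$ with the following properties. When $q_h=q^j$, both $E_1$ and $E_2$ are stable. If $j$ is odd, there is exactly one stable positive equilibrium. If $j$ is even, there is none, and almost every solution converges to $E_1$ or $E_2$.
\end{proposition}

\begin{proof}
Take $N=n-2$, $w_i=2^{i-1}/(2^N-1)$, $\eta=0$ and $\tau_1=0$. The $2^N$ numbers $\Phi(S)$ form an arithmetic progression with difference $d=m_2\Lambda/(2^N-1)$. Choose $T$ with $z_*T\ge|\Phi_0|+m_2\Lambda+1$, and then a small $\delta\le\min\{\delta_0,d/10\}$.

If $\tau=\Phi(S)-\delta/2$, Theorem \ref{thm-window} gives exactly one stable positive solution. If $\tau$ is halfway between two consecutive terms of the progression, it gives no weakly stable one. These two kinds of values alternate. Now apply Lemma \ref{lem-real}(ii), with the gate as $g$ and the hub as $h$, and Lemma \ref{lem-ae}.
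\end{proof}

\subsection{Example (B)}

A \emph{periodic network} is a connected weighted graph on $\Z^2\times\mathcal F$, with $\mathcal F$ finite, whose degrees are finite and whose symmetric weights $a_{ij}$ are invariant under translations of $\Z^2$. It has a finite description. We call $\{x\}\times\mathcal F$ a \emph{cell}.

On such a network we consider bounded solutions of \eqref{main} with $p_i\equiv p$ and $q_i\equiv1$. The initial state is $(p,0)$ in one patch $o$ and $(0,1)$ in all others. The comparison principle holds as in the finite case, and gives $0\le u_i\le p$ and $0\le v_i\le1$.

\begin{theorem}\label{thm-halt}
Fix positive rational numbers $b,c,\mu_u,\mu_v$ with $bc>1$. There are rational $p,w>0$ with the following property. From any Turing machine one can compute a periodic network, with degrees at most three and weights in $\{w,2w\}$, and a patch $o$, such that:
\begin{enumerate}
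\item[\rm(i)] if the machine halts on the empty tape, then $v_i(t)\to0$ for every $i$;
\item[\rm(ii)] otherwise, every cell contains a patch with $v_i(t)\ge1/2$ for all $t\ge0$.
\end{enumerate}
Hence it is undecidable whether the invader eliminates the resident.
\end{theorem}

\begin{proof}
Let $D=bc-1$, $p=c-\xi$ and $w=\xi^2/(6Dc\mu_u)$, where $\xi>0$ is a small rational number. Call a set of patches \emph{closed} if every patch outside it is joined to it by edges of total weight at most $w$. Let $S$ be the smallest closed set containing $o$. It is obtained from $\{o\}$ by repeatedly adding patches that are joined to the current set by total weight at least $2w$.

\medskip
\noindent\underline{\emph{Step 1}} The resident persists outside $S$. Put $\alpha=\xi/(2D)$ and $\beta=1-b\alpha-\mu_vw$. Consider the state equal to $(p,0)$ on $S$ and to $(\alpha,\beta)$ elsewhere. On $S$, the right side of the $u$-equation is nonpositive and that of the $v$-equation is nonnegative. Outside $S$, the first is at most
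$$\mu_uwc+\alpha(p-\alpha-c\beta)=\frac{\xi^2}{6D}-\frac{\xi^2}{4D}+O(\xi^3)<0,$$
and the second is at least $-\mu_vw\beta+\beta(1-b\alpha-\beta)=0$. This state is thus an upper solution for $\le_K$, and it lies above the initial state. So $v_i(t)\ge\beta\ge1/2$ for $i\notin S$.

\medskip
\noindent\underline{\emph{Step 2}} Every patch of $S$ eventually stays in
$$\mathcal R=\{u\ge c(1-2\nu),\ v\le\nu\},\qquad\nu=\min\Big\{\frac1{12},\frac D{4bc}\Big\}.$$
Let $\epsilon=6w\max\{\mu_u,\mu_v\}=O(\xi^2)$. As long as the inflow of $u$ into a patch is at least $I$, that patch is bounded below, in the order $\le_K$, by a solution of
\begin{equation}\label{planar}
u'=u(p-\epsilon-u-cv)+I,\qquad v'=v(1-bu-v)+\epsilon.
\end{equation}
For small $\xi$, the set $\mathcal R$ is forward invariant under \eqref{planar} with $I=0$. This settles the patch $o$.

Suppose that neighbors of $i$ of total weight at least $2w$ eventually stay in $\mathcal R$. We may then take $I=2w\mu_u\cdot5c/6=5\xi^2/(18D)$. Each solution of the planar competitive system \eqref{planar} converges to an equilibrium \cite{Smith}. For small $\xi$, the equilibria are close to $(0,0)$, $(0,1)$ or $(c,0)$.

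There is none near $(0,0)$, where $u'>0$. Near $(0,1)$, the elimination used in \eqref{g1} gives $Du^2-\xi'u+I=0$ with $\xi'=\xi+O(\xi^2)$. This is impossible because $4DI=10\xi^2/9$. All equilibria are therefore in the interior of $\mathcal R$, and the claim follows by induction.

If $S$ is the whole network, then every patch eventually satisfies $v_i'\le\mu_v\sum_ja_{ij}v_j-Dv_i/2$. The number $\bar v=\sup_i\limsup_{t\to\infty}v_i(t)$ then obeys $\bar v\le2\epsilon\bar v/D$, so $\bar v=0$.

\medskip
\noindent\underline{\emph{Step 3}} We encode logical rules. Attach finitely many propositions to each point of $\Z^2$. Consider a translation-invariant family, finite up to translation, of rules $A\wedge B\Rightarrow C$, where $A=B$ is allowed.

Represent each proposition by a path with edges of weight $2w$ and with one vertex for each of its occurrences in a rule. For each rule add three patches $A',B',C'$. Join them to the corresponding occurrences of $A,B,C$ by edges of weight $2w$, and add the edges $A'C'$ and $B'C'$ with weight $w$. All degrees are at most three.

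Let $o$ belong to the path of a proposition $A_0$. Then $S$ consists exactly of the paths of the propositions derivable from $A_0$, together with the primed patches attached to these paths. Indeed, all these patches are reached from $o$ by the procedure above. They also form a closed set. A patch $A'$ or $B'$ outside the set is joined to it by weight at most $w$. The same holds for $C'$, since $A$ and $B$ cannot both be derivable unless $C$ is.

\medskip
\noindent\underline{\emph{Step 4}} We encode the machine. Write it as a cellular automaton with a finite alphabet and a local rule $f(a,a',a'')$. The initial configuration has a start symbol at $0$ and blanks elsewhere. A halting symbol appears if and only if the machine halts.

At each $(x,k)\in\Z^2$ use the propositions Start, Left, Right, Halt, $[a]$ and $[a,a']$, where $a,a'$ are symbols. The rules are as follows.
\begin{itemize}
\item Start at $(x,k)$ implies the start symbol there, Left at $(x-1,k)$ and Right at $(x+1,k)$.
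\item Left implies the blank symbol and Left one step to the left. Right implies the blank symbol and Right one step to the right.
\item $[a]_{x-1,k}\wedge[a']_{x,k}\Rightarrow[a,a']_{x,k}$.
\item $[a,a']_{x,k}\wedge[a'']_{x+1,k}\Rightarrow[f(a,a',a'')]_{x,k+1}$.
\item A halting symbol implies Halt. Halt implies all propositions at the same point, and Halt at the four adjacent points.
\end{itemize}
The last rule makes the network connected. Let $A_0$ be Start at $(0,0)$. If the machine does not halt, the derivable symbols are those of its space-time diagram, and Halt is derivable nowhere. Step 1 then gives (ii). If it halts, every proposition is derivable, and Step 2 gives (i).
\end{proof}

\section{Conclusion}

For cycle-balanced networks, the condition $bc\le1$ marks the exact limit of the classification of the Lotka-Volterra patch model. Within it, two eigenvalues decide the outcome. For any $bc>1$, the choice between stable coexistence and exclusion is NP-hard, and on periodic networks the outcome of an invasion is undecidable. Neither asymmetric dispersal nor differences between patches are needed for these two conclusions. The pattern of connections is enough.

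These results settle the strong competition problem in the negative, and they concern the worst case. They leave room for sufficient conditions, and for complete results on special networks or in limiting regimes. In Theorem \ref{thm-hard} the ratio $p/q$ is part of the input, and it approaches the edge $c$ of the bistable range as the instance grows. We expect, but have not proved, that the problem remains NP-hard for each fixed $p,q$ with $1/b<p/q<c$.

Stable patterns on dumbbell-shaped domains \cite{MM} resemble those of a patch model. It is therefore natural to ask whether recognizing the domains that support stable coexistence in the reaction-diffusion model is also NP-hard. This would require a quantitative passage from graphs to domains, which we have not carried out.

\section*{Appendix}

\begin{proof}[\underline{Proof of Lemma \ref{lem-ae}}]
The weakly stable equilibria form a compact set of isolated points. Let $k$ be their number. Let $\Gamma$ be the set of positive initial data that lie in none of their basins.

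The total population increases near the origin, so the origin is not in the limit set of a positive solution. A limit set containing any other boundary point contains $E_1$ or $E_2$. Therefore the orbits of points of $\Gamma$ have compact closure in the open orthant, where the flow is strongly monotone.

We use two theorems on such flows \cite{Hirsch,Smith}. No two distinct points of a limit set are ordered. If $x\ll_Kx'$, then either $\omega(x)\ll_K\omega(x')$, or $\omega(x)=\omega(x')$ and this set consists of equilibria. Let $x\ll_Kx'$ be points of $\Gamma$.

Suppose that the second alternative holds. All points of $\omega(x)$ are then unstable equilibria with irreducible Jacobian matrices $J$. By compactness there is $t_0$ such that $|e^{t_0J}\phi|\ge3|\phi|$ for all these $J$ and all $\phi\in K$. The difference $\phi(t)$ of the two solutions lies in $K$, and it tends to zero because $\omega(x)$ is unordered. For large $t$, both solutions stay close to one point of $\omega(x)$ during $[t,t+t_0]$. Hence $|\phi(t+t_0)|\ge2|\phi(t)|$ for all large $t$, which is impossible.

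Thus $\omega(x)\ll_K\omega(x')$. Let $a=\sup_K\omega(x)$ and $a'=\inf_K\omega(x')$, so that $a\ll_Ka'$. The orbit of $a$ is nondecreasing and that of $a'$ is nonincreasing. If $a$ is an equilibrium, strong monotonicity gives $\omega(x)=\{a\}$. In that case $a$ is unstable, and we move it slightly upward along its principal eigenvector.

In either case we obtain a strictly increasing orbit that converges to an equilibrium $E$ with $\omega(x)\ll_KE\le_K\omega(x')$. An equilibrium approached from below by such an orbit is weakly stable. It follows that a strongly ordered chain in $\Gamma$ has at most $k+1$ points. Every line parallel to an interior vector of $K$ therefore meets $\Gamma$ in a finite set, and $\Gamma$ has measure zero by Fubini's theorem.
\end{proof}

\end{document}
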